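\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}
\newcommand{\mV}{\mathcal V}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\z}{\zeta}
\newcommand{\tw}{\tilde w}
\newcommand{\ts}{\tilde s}
\newcommand{\tW}{\tilde W}
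\newcommand{\tZ}{\tilde Z}
\newcommand{\tS}{\tilde{\mathcal S}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Classification of the motions of a 3D capillary liquid drop\\ with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all classical solutions of the free boundary Euler equations for a 3D capillary drop whose vorticity equals a nonzero constant vector during some interval of time. Nothing is assumed on the size, shape or topology of the drop, on the strength of the vorticity, or on the dependence of the solution on time. Up to a uniform translation there are only two possibilities: either the drop rotates as a rigid body, or it is a steady axisymmetric ring whose velocity is a rigid rotation plus a line vortex. In particular, such a drop cannot oscillate or carry waves. This identifies the initial data for which constant vorticity persists, and shows that steady solutions are axisymmetric without any convexity or smallness hypothesis. The main step is a local theorem, proved by analytic continuation to complex space and time and by valuation theory: in the rotating frame, the complex velocity is a fractional linear function of the position.
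\end{abstract}

\tableofcontents

\section{Introduction}

A drop of ideal incompressible liquid, held together by surface tension, moves according to the system
\begin{equation}\label{eq:system}
\begin{cases}
\pa_t u+\langle u,\nabla\rangle u+\nabla p=0 & \text{in } \Om_t,\\
\div u=0 & \text{in } \Om_t,\\
p=\sigma_0 H_{\pa\Om_t} & \text{on } \pa\Om_t,\\
V_t=\langle u,\nu_{\pa\Om_t}\rangle & \text{on } \pa\Om_t.
\end{cases}
\end{equation}
The liquid fills the region $\Om_t\subset\R^3$ and has velocity $u$, pressure $p$ and capillarity coefficient $\sigma_0>0$. Its surface has outer unit normal $\nu_{\pa\Om_t}$, normal velocity $V_t$ and mean curvature $H_{\pa\Om_t}$ (equal to $2$ for the unit sphere). We are interested in the solutions that also satisfy
\begin{equation}\label{eq:curl}
\curl u=\alpha_0e_3\quad\text{in }\Om_t,\qquad \alpha_0\neq0,\quad e_3=(0,0,1).
\end{equation}

In two dimensions constant vorticity is preserved by the flow, and it is the standard model for rotational surface waves. In three dimensions the problem \eqref{eq:system}, \eqref{eq:curl} is overdetermined. Baldi, La Manna and La Scala \cite{BLL1} raised the question of its compatibility with the time evolution. They found necessary conditions on convex initial data, gave a datum for which \eqref{eq:curl} is immediately lost, and proved a rigidity theorem for convex steady drops with small vorticity. In this paper we find all the solutions. The next two subsections contain the statement and its consequences.

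\subsection{Classification of the solutions}

By a \emph{classical solution} on an open interval $I$ we mean the following. Each $\Om_t$ is a bounded connected open set with $C^2$ boundary. The set $\{(t,x):t\in I,\ x\in\Om_t\}$ is open, and its lateral boundary is a $C^1$ hypersurface transversal to the time slices. The functions $\pa_tu,\nabla u,\nabla p$ are continuous in this set, and $u,p$ are continuous up to its lateral boundary.

The barycenter of the drop moves uniformly, so after a Galilean change of frame we may keep it at the origin. We write $x=(x',x_3)$, and $\mathrm{Rot}_\theta$ is the rotation of angle $\theta$ around the $x_3$-axis.

\begin{theorem}\label{thm:main}
Let $\sigma_0>0$, $\alpha_0\ne0$, and let $(\Om_t,u)$ be a classical solution of \eqref{eq:system}, \eqref{eq:curl} on an interval $I$, with barycenter at the origin. Then exactly one of the following holds on the whole of $I$.
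\begin{itemize}
\item[$(i)$] \emph{(Rigid rotation.)} There are a set $\Om$ and a constant $c$ such that
\[
u=\frac{\alpha_0}{2}\,e_3\times x,\qquad \Om_t=\mathrm{Rot}_{\alpha_0t/2}\,\Om,\qquad
\sigma_0H_{\pa\Om}=\frac{\alpha_0^2}{8}|x'|^2+c .
\]
\item[$(ii)$] \emph{(Steady ring.)} The set $\Om_t=\Om$ is independent of time and invariant under the rotations around the $x_3$-axis, its closure does not meet that axis, and there are constants $\Gamma\neq0$ and $c$ such that
\[
u=\Big(\frac{\alpha_0}{2}+\frac{\Gamma}{|x'|^2}\Big)e_3\times x,\qquad
\sigma_0H_{\pa\Om}=\frac{\alpha_0^2}{8}|x'|^2+\alpha_0\Gamma\log|x'|-\frac{\Gamma^2}{2|x'|^2}+c .
\]
\end{itemize}
Conversely, every pair as in $(i)$ or $(ii)$ solves \eqref{eq:system}, \eqref{eq:curl}.
\end{theorem}

The sets in $(i)$ are the classical equilibrium figures of a rotating drop \cite{Ch,BS,Lo}. They include spheroids, tori \cite{Gu,HM}, and the lobed shapes computed in \cite{BS}.

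\begin{remark}[\emph{Steady rings exist}]
Case $(ii)$ occurs for all $\alpha_0,\sigma_0$. On a surface of revolution one has $H=(\rho n)_\rho/\rho$, where $\rho=|x'|$ and $n$ is the radial component of the normal. Given $\kappa\in[\frac12,\frac32]$ and a small $\e>0$, let $\Gamma=(\sigma_0\kappa/\e)^{1/2}-\alpha_0/2$. Choose $c$ and the integration constant so that $n(1\pm\e)=\pm1$. With $\rho=1+\e y$, the equation in $(ii)$ gives
\[
n=y-(1-y^2)\Big(\frac{\e(\kappa-1)}2+O(\e^2)\Big),\qquad
\int_{-1}^1\frac{n\,dy}{\sqrt{1-n^2}}=-\frac{\pi\e(\kappa-1)}2+O(\e^2).
\]
The integral vanishes for some $\kappa$. For that value, the meridian and its mirror image form a smooth closed convex curve.
\end{remark}

\begin{remark}[\emph{Role of the capillarity and of the dimension}]
For $\sigma_0=0$ the theorem is false: the shear flow $u=(-\alpha_0x_2,0,0)$, $p=0$, solves the problem for every initial domain. It is also false in dimension two, where \eqref{eq:curl} is conserved and capillary drops carry rotating waves \cite{LaS}.
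\end{remark}

\subsection{Cauchy problem and time-independent solutions}

The Cauchy problem for \eqref{eq:system} is locally well posed for sufficiently smooth data \cite{CS}. Theorem \ref{thm:main}, applied on an interval $(0,\delta)$, tells for which data the vorticity can remain constant.

\begin{corollary}\label{cor:Cauchy}
Let $(\Om_t,u)$ be a classical solution of \eqref{eq:system} near $t=0$, with barycenter at the origin, satisfying \eqref{eq:curl} at $t=0$. If its initial datum is not of the form $(i)$ or $(ii)$, then \eqref{eq:curl} fails at arbitrarily small positive times.
\end{corollary}

If a solution of type $(i)$ does not depend on time, then $\Om$ is invariant under all the rotations $\mathrm{Rot}_\theta$. This gives a second consequence.

\begin{corollary}\label{cor:steady}
Every time-independent classical solution of \eqref{eq:system}, \eqref{eq:curl} is axisymmetric around the vertical line through its barycenter. If $\overline\Om$ meets that line, in particular if $\Om$ is convex, then $u$ is a rigid rotation.
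\end{corollary}

For convex drops with equatorial section of area $m$, this was proved in \cite{BLL1} when $\alpha_0^2m^{3/2}/\sigma_0\le\sqrt{2\pi^3}$, and in \cite{BLL2} when the section is nearly circular and $\alpha_0^2(m/\pi)^{3/2}/\sigma_0<64/3$.

\medskip
\underline{\emph{Sketch of the proof.}}
As observed in \cite{BLL1}, the flow is horizontal and independent of $x_3$. In the rotating frame it is irrotational, so it has a complex velocity $w(t,z)$, holomorphic in $z=x_1+ix_2$. Where the surface is a graph, its height $f$ is transported by this planar flow, and its mean curvature is the pressure of the flow. We show that these two local conditions already force $w$ to be a fractional linear function of $z$ (Theorem \ref{thm:local}).

To this end we regard $t$, $z$ and $\z=\bar z$ as independent complex variables. The unit normal can then become large, because $1+|\nabla f|^2$ can tend to zero. Suppose this happens as $z$ approaches a singularity of $w$, while $\z$ stays in a fixed disc. Then $f$ approximately solves an eikonal equation, so its gradient lines become straight. The transport equation forces these lines to follow the directions of zero strain. The two facts together say that the Schwarzian derivative of $\bar w$, as a function of $\z$, vanishes. We make this precise by means of valuations, and we obtain the conclusion when $w$ is entire, or grows at a singularity with an exponent larger than $2/3$.

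It remains to exclude weaker singularities, including natural boundaries. Complex particle trajectories carry $f$ up to such a singularity. If the boundary value of $f$ is not constant in $\z$, a bootstrap and the Cauchy--Kovalevskaya theorem remove the singularity. If it is constant at sufficiently many points, the velocity solves an explicit equation of second order, which again removes the singularity. Finally, among fractional linear flows, only $(i)$ and $(ii)$ are compatible with a closed surface.

\medskip
\underline{\emph{Related literature.}}
The closest works are \cite{BLL1,BLL2}. Their rigidity proofs rest on an overdetermined problem for the torsion function of the equatorial section, which is derived for steady drops. For a layer of water in three dimensions, nonzero constant vorticity is known to force two-dimensional motion in several settings: see Constantin and Kartashova \cite{CK}, Wahl\'en \cite{Wa}, Chen, Fan, Walsh and Wheeler \cite{CFWW}, and, for time-dependent gravity waves, Martin \cite{Ma}. Theorem \ref{thm:main} is a counterpart of these results for a bounded mass of fluid.

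Our tools are classical. The passage from smooth to holomorphic solutions is Seidenberg's theorem \cite{Se,PPR}. The continuation argument of Lemma \ref{lem:Zerner} goes back to Zerner \cite{Ze}. Lemma \ref{lem:growth} uses Borel's growth lemma and an estimate of logarithmic derivatives, as in the theories of Wiman--Valiron and Nevanlinna. The rigidity that we meet near the zeros of $1+|\nabla f|^2$ is reminiscent of that of light-like points of surfaces in Minkowski space \cite{UY}.

\medskip
\underline{\emph{Structure of the paper.}}
Section \ref{sec:prel} collects the tools. In Section \ref{sec:complex} we write the equations in complex variables and state the local theorem, which is proved in Section \ref{sec:local}. Theorem \ref{thm:main} is deduced from it in Section \ref{sec:global}.

\section{Notations and preliminary results}\label{sec:prel}

We write $a\lesssim b$ if $a\le Cb$ for some constant $C$. A \emph{differential field} is a field containing $\Q(i)$, with three commuting derivations $\pa_t,\pa_z,\pa_\z$, also denoted by subscripts. They extend uniquely to algebraic extensions.

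\begin{theorem}[Seidenberg \cite{Se}; see {\cite[Theorem 1]{PPR}}]\label{thm:Seid}
A differential field generated over $\Q(i)$ by finitely many elements and their derivatives embeds, over $\Q(i)$ and compatibly with the derivations, in the field of meromorphic functions on some domain of $\C^3$.
\end{theorem}

Valuations are written multiplicatively, so that $|ab|=|a||b|$ and $|a+b|\le\max(|a|,|b|)$. Their nonzero values lie in an ordered abelian group, and they are always trivial on $\Q$. A valuation extends to any larger field. For a derivation $\pa$, we write $|\pa|\le\lm$ if $|\pa y|\le\lm|y|$ for all $y$. The next fact is standard (compare \cite[Chapter 6]{ADH}); we include a proof.

\begin{lemma}\label{lem:ext}
Let $L$ be a valued field with a derivation $\pa$, algebraic over a subfield $F$. If $|\pa y|\le\lm|y|$ for all $y\in F$, then the same holds for all $y\in L$.
\end{lemma}

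\begin{proof}
We may assume that $L$ is algebraically closed and that $F$ is a maximal subfield on which the inequality holds. Suppose $F\ne L$. Take $y\notin F$ of least degree $n$, with minimal polynomial $\mu$. Polynomials of degree less than $n$ split over $F$. Let $c_l\in F$ be the roots of $\mu'$, and let $c_1$ be one nearest to $y$.

Let $c\in F$ satisfy $|y-c|\le|y-c_1|$, and write $\mu(Y)=\sum_k\mu_k(Y-c)^k$. Both $|y-c|$ and $|c-c_l|$ are at most $|y-c_l|$. Expanding the factorization of $\mu'$ at $c$, we get
\[
|\mu_k||y-c|^k\le|\mu'(y)||y-c|
\]
for $k\ge1$, and then for $k=0$ because $\mu(y)=0$. Differentiating $\sum_k\mu_k(y-c)^k=0$ gives $|\pa(y-c)|\le\lm|y-c|$. For the other $c\in F$, the same bound follows from $y-c=(y-c_1)+(c_1-c)$. Every element of $F(y)$ is a product of an element of $F$ and of such linear factors. This contradicts the maximality of $F$.
\end{proof}

For $\kappa>0$ we define the parabolic region
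\[
\mP_\kappa=\{(t,\xi)\in\C^2:\ -\kappa<\Re\xi<0,\ \ |\Im\xi|+|t|^2<\kappa|\Re\xi|\}.
\]
By Cauchy's inequalities, a derivative in $t$ costs a factor $|\xi|^{-1/2}$ in a smaller region of the same kind.

\begin{lemma}\label{lem:Zerner}
Let $J\subset\C$ be a disc, and let $Y$ be a bounded holomorphic vector function on $\mP_\kappa\times J$. Let $\delta_n\downarrow0$, $\z_n\to\z_0\in J$ and $Y(0,-\delta_n,\z_n)\to Y_0$. Assume that, near the points $(0,-\delta_n,\z_n)$,
\[
Y_\xi=A_0+A_1Y_t+A_2Y_\z,
\]
where the $A_j(t,\xi,\z,Y)$ are holomorphic near $(0,0,\z_0,Y_0)$. Then, for large $n$, $Y$ continues to a polydisc centered at $(0,-\delta_n,\z_n)$ and containing $(0,0,\z_n)$.
\end{lemma}

\begin{proof}
Center the three variables at $(0,-\delta_n,\z_n)$ and divide them by $\sqrt{\delta_n}$. The rescaled coefficients and Cauchy data are holomorphic and bounded on polydiscs of fixed size. The Cauchy--Kovalevskaya theorem gives a radius of convergence independent of $n$. In the original variables this radius is $c\sqrt{\delta_n}>\delta_n$.
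\end{proof}

The last lemma will exploit the square root in the formula of the mean curvature.

\begin{lemma}\label{lem:roots}
Let finitely many continuous real functions be given on an interval. There is a subinterval on which the real algebra $\mB$ that they generate has the following property. If $\psi\in\mB$ is not constant, only finitely many monic real polynomials $\Pi$ without multiple roots satisfy a relation
\[
c\,\Pi(\psi)\,y_1^2=y_2^2,\qquad c\in\R\setminus\{0\},\quad y_1,y_2\in\mB,\quad y_1\ne0 .
\]
\end{lemma}

\begin{proof}
By Hilbert's basis theorem, we can choose the subinterval so that the ideal of polynomial relations among the functions does not grow on smaller intervals. Then $\mB$ is an integral domain, and $\psi$ is transcendental over $\R$. The fraction field of $\mB$, with $i$ adjoined, is finitely generated over $\C(\psi)$. Hence it contains only finitely many of the distinct extensions $\C(\psi,\sqrt{\Pi(\psi)})$.
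\end{proof}

\section{Time evolution in complex variables}\label{sec:complex}

Let $(\Om_t,u)$ be as in Theorem \ref{thm:main}. By a reflection and a rescaling of space and time, we assume $\alpha_0=2$ and $\sigma_0=1$.

We begin as in \cite{BLL1}. The Euler equation reads $\pa_tu+2e_3\times u+\nabla(p+|u|^2/2)=0$, and its curl, in the sense of distributions, gives $\pa_3u=0$. Then \eqref{eq:curl} gives $\nabla u_3=0$. Since the barycenter is at rest, $u_3=0$, and therefore $\pa_3p=0$. In the frame rotating with unit angular velocity, the relative velocity $v$ is horizontal, free of divergence and curl, and
\begin{equation}\label{eq:rot}
\pa_tv+\langle v,\nabla\rangle v+2e_3\times v-(x',0)+\nabla p=0 .
\end{equation}

Near a boundary point where the normal has positive third component, the drop is a subgraph $\{x_3<f(t,x')\}$. There $v,p$ are functions of $(t,x')$, and
\begin{equation}\label{eq:f}
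f_t+\langle v,\nabla f\rangle=0,\qquad -\div\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}=p .
\end{equation}

\begin{lemma}
The functions $f,v,p$ are $C^\infty$ in $(t,x')$.
\end{lemma}

\begin{proof}
The fields $v$ and $v_t$ are continuous, and harmonic in $x'$. So all their space derivatives are continuous, and by \eqref{eq:rot} the same holds for $p$. Since $\nabla f$ is locally bounded, interior elliptic estimates \cite[Chapters 6 and 13]{GT} bound all the space derivatives of $f$, locally uniformly in $t$. By interpolation, they are continuous. Finally, \eqref{eq:rot} and \eqref{eq:f} express $f_t$ and $v_t$ in terms of the space derivatives of $f$ and $v$, and we conclude by induction.
\end{proof}

Let $z=x_1+ix_2$ and $\z=\bar z$. The function $v_1-iv_2$ is holomorphic in $z$. Let $W(t,z)$ be a primitive, smooth in $t$, and let $\tW(t,\z)$ be its complex conjugate. We put
\[
w=W_z,\quad s=w_z,\qquad \tw=\tW_\z,\quad \ts=\tw_\z,\qquad D=\pa_t+\tw\,\pa_z+w\,\pa_\z .
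\]
Thus $D$ is the material derivative, and
\begin{equation}\label{eq:comm}
D\pa_z=\pa_zD-s\,\pa_\z,\qquad D\pa_\z=\pa_\z D-\ts\,\pa_z .
\end{equation}
Equation \eqref{eq:rot} becomes $2p_\z=z-w\ts-\tw_t-2i\tw$. After adding a real function of $t$ to $W$, we obtain
\begin{equation}\label{eq:p}
2p=z\z-w\tw-W_t+2iW-\tW_t-2i\tW .
\end{equation}
Let $P=f_z$, $R=f_\z$ and $Q=1+4PR=1+|\nabla f|^2$. From \eqref{eq:f},
\begin{gather}
R_z=P_\z,\qquad DP=-sR,\qquad DR=-\ts P, \label{eq:PR}\\
p\,Q^{3/2}=4\big(R^2P_z+P^2R_\z-(1+2PR)P_\z\big). \label{eq:H}
\end{gather}
The horizontal part of the unit normal and its conjugate are $N=-2R/\sqrt Q$ and $M=-2P/\sqrt Q$. Note that $1-NM=1/Q$. In these variables \eqref{eq:PR}, \eqref{eq:H} become polynomial:
\begin{equation}\label{eq:NM}
\begin{cases}
N_z+M_\z=p,\\
(2-NM)(N_z-M_\z)+N^2M_z-M^2N_\z=0,\\
DN=-\ts M+\tfrac12(sN^2+\ts M^2)N,\\
DM=-sN+\tfrac12(sN^2+\ts M^2)M .
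\end{cases}
\end{equation}
If one of $N,M$ is identically zero and $s\ts\neq0$, then both are zero, and so is $p$. When $N\ne0$ we also use
\[
\g=\frac1{N^2},\qquad r=\frac MN-\g,\qquad X=\pa_z+(r-\g)\pa_\z .
\]
Then $r=-1/(4R^2)$ and $\g=-rQ$ whenever $NM\neq1$, and substitution in \eqref{eq:NM} gives
\begin{alignat}{2}
Xr&=-2r\g_\z, &\qquad X\g&=2\g r_\z-2pN^{-3}, \label{eq:X}\\
Dr&=2\ts\,r(r+\g), &\qquad D\g&=-s+\ts(\g^2-r^2). \label{eq:D}
\end{alignat}

These equations make sense in any differential field $L$. An \emph{algebraic solution} is a family of elements $z,\z,W,\tW,N,M$ of $L$ such that $z,\z$ have the same derivatives as the coordinate functions, $W_\z=\tW_z=0$, and \eqref{eq:NM} holds with $p$ given by \eqref{eq:p}. If $NM\ne1$, adjoining $\sqrt Q=(1-NM)^{-1/2}$ gives back \eqref{eq:PR}, \eqref{eq:H}. The Taylor series of our smooth functions at a point form an algebraic solution with $NM\neq1$, in the fraction field of the ring of formal power series. We define
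\[
\mS=2ss_{zz}-3s_z^2,\qquad \tS=2\ts\ts_{\z\z}-3\ts_\z^2 ,
\]
the numerators of the Schwarzian derivatives of $w$ and $\tw$.

\begin{theorem}[Local rigidity]\label{thm:local}
Every algebraic solution with $NM\ne1$ satisfies $\mS\tS=0$.
\end{theorem}

The system is unchanged by the exchange of $(z,W,N)$ with $(\z,\tW,M)$, except for the sign of $i$ in \eqref{eq:p}, which plays no role below.

\section{An overdetermined system and local rigidity}\label{sec:local}

In this section we prove Theorem \ref{thm:local}. Given an algebraic solution, we denote by $\mA$ the countable ring generated over $\Q(i)$ by $z,\z,W,\tW$ and all their derivatives, and by $F$ its fraction field. If $s\ts_\z\ne0$, then $2p_{z\z\z}=-s\ts_\z\neq0$, so $p,N,M$ are nonzero. A square root $r_0$ of $-s/\ts$ satisfies
\begin{equation}\label{eq:r0}
\frac{\pa_zr_0}{r_0}=\frac{s_z}{2s},\qquad \frac{\pa_\z^2r_0}{r_0}=-\frac{\tS}{4\ts^2}.
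\end{equation}
Since $s_z/s$ is independent of $\z$, the Burgers equation
\begin{equation}\label{eq:Burgers}
\pa_zr_0+r_0\,\pa_\z r_0=0
\end{equation}
implies $\pa_\z^2r_0=0$, that is, $\tS=0$.

\subsection{Two algebraic lemmas}

The first lemma says that \eqref{eq:Burgers} holds approximately when the unit normal is large.

\begin{lemma}\label{lem:large}
Consider an algebraic solution with $N,M\ne0$ in an algebraically closed valued field. Assume
\[
|\pa_\z|\le1,\quad|\pa_z|\le\lm,\quad|D|\le\Lambda,\quad|\ts|=1,\quad0<|s|\le\Lambda^2,\quad
\max(|sN^2|,|M^2|)>\Lambda .
\]
Then a square root $r_0$ of $-s/\ts$ satisfies
\begin{equation}\label{eq:approx}
\Big|\frac{s_z}{2s}+\pa_\z r_0\Big|<\max(\lm,|r_0|),\qquad
\Big|\frac{Dr_0}{r_0}-2\ts r_0\Big|<\Lambda .
\end{equation}
In particular, $|\tS|<1$ if $|s|\ge\lm^2$, and $|s_z|<\lm|s|$ if $|s|<\lm^2$.
\end{lemma}

\begin{proof}
Let $q=M/N$. By \eqref{eq:NM},
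\[
\tfrac12(sN^2+\ts M^2)=\frac{DN}{N}+\ts q=\frac{DM}{M}+\frac sq .
\]
One of $|q|,|s/q|$ is at most $|s|^{1/2}\le\Lambda$. Hence $|sN^2+\ts M^2|\le\Lambda$, and the two terms cancel at leading order. So $|M|^2>\Lambda$ and $|q-r_0|<|r_0|\le\Lambda$ for one choice of $r_0$. It follows that $|\g|=|q|^2/|M|^2<|q|$. Thus $r=r_0(1+\epsilon)$ with $|\epsilon|<1$.

The first equations in \eqref{eq:X} and \eqref{eq:D} read
\[
\frac{r_z}r+r_\z=\frac{\g r_\z}{r}-2\g_\z,\qquad \frac{Dr}r-2\ts r=2\ts\g .
\]
Both right-hand sides have valuation less than $|r_0|$. Since $|\epsilon_z|<\lm$ and $|D\epsilon|<\Lambda$, we obtain \eqref{eq:approx}. If $|r_0|\ge\lm$, we apply $\pa_\z$ to the first expression in \eqref{eq:approx} and use \eqref{eq:r0}. If $|r_0|<\lm$, that inequality gives $|s_z/s|<\lm$.
\end{proof}

The second lemma says that, unless $\tS=0$, the flow determines the normal up to finitely many choices.

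\begin{lemma}\label{lem:alg}
Consider an algebraic solution with $s\ts_\z\ne0$. If $N,M$ are not both algebraic over $F$, then \eqref{eq:Burgers} holds for a square root $r_0$ of $-s/\ts$. In particular, $\tS=0$.
\end{lemma}

\begin{proof}
We may take $L$ algebraically closed, and replace $F$ by its algebraic closure in $L$. Suppose first that $NM=1$, that is, $r=0$. With $y=1/N$ we have $\g_z-\g\g_\z=-2py^3$ and $D\g=-s+\ts\g^2$. Applying $D$ to the first identity and using \eqref{eq:comm}, we find
\[
s_z+\ts_\z y^6+6\ts py^5=2(Dp)y^3+3py(\ts y^4-s).
\]
So $N,M$ are algebraic over $F$, against the assumption.

Hence $NM\ne1$, and we consider the field $E=F(P,R,\sqrt Q)$, which is stable under $D$. The element $Q$ is transcendental over $F$. Otherwise $PR$ and $sR^2+\ts P^2=-DQ/4$ would be in $F$, and so would $P,R,N,M$.

\emph{Step 1: $E$ is the function field of a curve.} By \eqref{eq:comm} and \eqref{eq:PR}, the $F$-span of $P,R,P_z,P_\z,R_\z$ is stable under $D$. By \eqref{eq:H}, the elements $D^n(Q^{3/2})$, $n\ge0$, therefore span a finite-dimensional space over $F$.

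Take a valuation on $E$, trivial on $F$, with $|Q|<1$, and let $m=\max(|P|,|R|)$. Since $|PR|=1$, we have $m\ge1$. For $k\ge1$, $D^kQ$ is a quadratic form in $P,R$, so $|D^kQ|\le m^2$. If $|DQ|=m^2$, the chain rule gives $|D^n(Q^{3/2})|=m^{2n}|Q|^{3/2-n}$. These values are distinct, so the elements would be linearly independent. Hence $|DQ|<m^2$, which means
\begin{equation}\label{eq:cancel}
|P|=|R|=1,\qquad|sR^2+\ts P^2|<1 .
\end{equation}
If $P,Q$ were algebraically independent over $F$, we could take the valuation trivial on $F(P)$, and \eqref{eq:cancel} would fail. So $E$ has transcendence degree one.

Fix a zero of $Q$ on the corresponding curve, with local ring $\mO$ and local parameter $h$, and expand the elements of $E$ in $F((h))$. In this proof $O(y)$ denotes an element of $y\mO$. Since $Q$ is a square in $E$, \eqref{eq:cancel} gives
\[
r=r_0+O(h),\qquad r_0^2=-s/\ts,\qquad \g=O(h^2).
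\]
For $y\in E$ and each of our derivations $\pa$, we have $\pa y=\pa^0y+y_h\,\pa h$, where $\pa^0$ acts on the coefficients of the series.

\emph{Step 2: $Dh\in\mO$.} Suppose that $Dh$ has a pole of order $k\geq 1$. Then $D$ lowers every nonzero order by exactly $k+1$. So an element whose iterated $D$-derivatives span a finite-dimensional space over $F$ has order divisible by $k+1$. Such elements form an $F$-algebra containing $P,R,Q^{3/2}$, whose fraction field is $E$. This is impossible, because $h$ has order one.

\emph{Step 3: the Burgers equation.} Let $A\in F$ be the left-hand side of \eqref{eq:Burgers}. The two equations \eqref{eq:X} give
\[
r_hXh+2r\g_hh_\z=-A+O(h),\qquad \g_hXh-2\g r_hh_\z=O(\g).
\]
Therefore
\begin{equation}\label{eq:h}
Xh=\frac{\g}{\g_h}\big(2r_hh_\z+O(1)\big),\qquad
\Big(\frac{2\g r_h^2}{\g_h}+2r\g_h\Big)h_\z=-A+O(h).
\end{equation}
The coefficient of $h_\z$ in the last equation is $O(h)$. Suppose $A\ne0$. Then $h_\z$ belongs to $E$ and has a pole. By the first equation, $\chi:=h_z/h_\z=-r_0+O(h)$. By \eqref{eq:comm} and Step 2,
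\[
Dh_z=(Dh)_hh_z-sh_\z+O(1),\qquad Dh_\z=(Dh)_hh_\z-\ts h_z+O(1).
\]
So $D$ does not increase the order of the pole of $h_\z$, which forces $Dh=O(h)$. Moreover $D\chi=-s+\ts\chi^2+O(h)$. Reducing modulo $h$, we get $-Dr_0=2\ts r_0^2$. But \eqref{eq:D} gives $Dr_0=2\ts r_0^2\ne0$. This contradiction proves $A=0$.
\end{proof}

\subsection{Singular points of the potential}

From now until the end of Section \ref{sec:local} we assume, by contradiction, that there is an algebraic solution with $NM\ne1$ and $\mS\tS\ne0$. By Theorem \ref{thm:Seid}, we may suppose that it consists of holomorphic functions near a closed polydisc, with coordinates $(t,z,\z)$, on which
\begin{equation}\label{eq:nonzero}
s,\ s_z,\ \mS,\ \ts,\ \ts_\z,\ \tS\quad\text{have no zeros.}
\end{equation}
Let $(t_*,z_*,\z_*)$ be its center. We keep $t$ and $\z$ in their discs, and continue $W$ analytically as $z$ leaves its disc. All that follows applies equally to any smaller polydisc.

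The elements of $\mA$ continue together with $W$. By Lemma \ref{lem:alg}, $F(P,R,\sqrt Q)$ is a finite extension of $F$, generated by an element $\vartheta$ whose minimal polynomial is monic with coefficients in $\mA$. Choose a nonzero multiple $\Theta\in\mA$ of its discriminant such that $P^{\pm1},R,Q^{\pm1/2}\in\mA[\vartheta,1/\Theta]$. Near a point where $\Theta\ne0$, a holomorphic root of that polynomial gives functions $P,R$ satisfying \eqref{eq:PR}, \eqref{eq:H}. The form $P\,dz+R\,d\z-(\tw P+wR)\,dt$ is closed, so it has a primitive $f$.

We call \emph{profile} a holomorphic function $f$ such that $Df=0$, $Q\not\equiv0$, and the square of \eqref{eq:H} holds. This notion is preserved by analytic continuation. We have just seen that a profile with $df\ne0$ exists near every point where $\Theta\ne0$.

\medskip

A \emph{singular point} is a boundary point $b_0=(t_0,z_0)$ of an ellipsoid $B$ (a complex affine image of the unit ball of $\C^2$, lying over a compact part of the time disc) such that:
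\begin{itemize}
\item $W$ has been continued to $B$, and it does not continue across $b_0$;
\item $\pa_z$ is not in the complex tangent line to $\pa B$ at $b_0$.
\end{itemize}
We write that tangent line as $\xi:=z-z_0-c_0(t-t_0)=0$, translate time so that $t_0=0$, and use $b=(t,\xi)$ as coordinates. The substitution $(z,\z)\mapsto(e^{i\theta}z,e^{-i\theta}\z)$ preserves the form of all our equations. Using it, we may assume that $B$ contains the small ball
\[
B_*=\{\Re\xi+K|b|^2<0\}
\]
for some large $K$. In these \emph{adapted coordinates} $\pa_\xi=\pa_z$, and
\[
D=\pa_T+U\pa_\xi+w\pa_\z,\qquad \pa_T:=\pa_t+c_0\pa_z,\qquad U:=\tw-c_0 ,
\]
where $\pa_T$ is the time derivative at fixed $\xi$. The \emph{inner ray} is the set $\{t=0,\ \xi<0\}$.

For $a\in\C$ with $|a|\le a_0$, where $a_0$ is small, let
\[
\varphi_a(b)=\Re(\xi+at)+2K|b|^2,
\]
and let $B_a=\{\varphi_a<\mu(a)\}$ be the largest ball of this form to which $W$ continues from $B_*$. One has $-|a|^2/(4K)\le\mu(a)\le0$, since the lower value gives a ball contained in $B_*$ and the origin is singular. All these balls have a common point in $B_*$, so $W$ is single valued on
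\[
G=\bigcup_{|a|\le a_0}B_a=\{d>0\},\qquad d(b):=\sup_{|a|\le a_0}\big(\mu(a)-\varphi_a(b)\big).
\]
The function $d$ is locally Lipschitz. The part of $G$ where $|b|\ge2a_0/K$ is relatively compact in $B_*$. Given $C$, if $a_0,|b|,\tau$ are small enough, then
\begin{equation}\label{eq:inward}
d(t+t',\xi-\tau)\ge d(t,\xi)+\tau/2\qquad\text{for }\tau\ge0,\ |t'|\le C\tau ,
\end{equation}
and the same holds if the direction $-1$ of the increment of $\xi$ is slightly rotated.

\begin{lemma}\label{lem:many}
There are singular points $b_j=(t_j,\xi_j)\in\pa B_{a_j}$ with $d(b_j)=0$, $b_j\to0$ and $0<|b_j|\lesssim|t_j|$.
\end{lemma}

\begin{proof}
By maximality, $\pa B_a$ contains a point $b_a=(t_a,\xi_a)$ across which $W$ does not continue. It lies neither in $G$ nor in $B_*$. Hence $d(b_a)=0$ and $K|b_a|^2+\Re(at_a)\le\mu(a)$, so that
\[
|b_a|\le|a|/K,\qquad|a||t_a|\ge|\mu(a)| .
\]
In particular, $\pa_z$ is not a complex tangent vector at $b_a$. It is enough to show that $\mu(a)$ is not $o(|a|^2)$ as $a\to0$. If it were, the choice $a=-3K\bar t$ would show that, for a small $\rho$, $G$ contains the circle $\{|t|=\rho,\ \xi=0\}$ and the discs $\{|t|\le\rho,\ \xi=-\e\}$ for all small $\e>0$. By the Hartogs continuity theorem, $W$ would continue across the origin.
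\end{proof}

\subsection{A growth estimate}

We fix the exponent $\alpha=7/10$, slightly larger than $2/3$.

\begin{lemma}\label{lem:growth}
$(a)$ The function $W$ does not continue to any set $\{|t-t_*|<\eta\}\times\C$.

$(b)$ In the domain $G$ associated with a singular point, $W$ is bounded and $|w|+|W_t|\lesssim d^{-\alpha}$.
\end{lemma}

\begin{proof}
To treat the two statements together, in case $(a)$ we suppose that $W$ continues to $G=\{|t-t_*|<\eta\}\times\C$, and we put $d=\min\{\eta-|t-t_*|,\,(1+|z-z_*|)^{-1}\}$. In both cases let
\[
m(\delta)=\max_{\{d\ge\delta\}}|s_z|,\qquad \beta=\limsup_{\delta\to0}\frac{\log m(\delta)}{\log(1/\delta)} .
\]
Integration in $z$ gives $|W|\lesssim\delta^{-3}m(\delta)$ on $\{d\ge\delta\}$. In case $(b)$, by \eqref{eq:inward}, an integration in $z$ improves a bound $d^{-k}$, $k>1$, to $d^{1-k}$. Hence $(b)$ holds if $\beta\le8/3$; for $W_t$ one integrates $w_t=O(d^{-1-\alpha})$. We derive a contradiction in all the other situations.

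\emph{Step 1: choice of points.} We select points $b^j\in G$, numbers $\ell_j\to\infty$ and $\lm\ge1$. There are three cases.

I. $\beta=\infty$. Given $j$, start from a $\delta$ for which $m(\delta)^{-1/j}\le(1-2^{-1/j})\delta/2$. Replace $\delta$ by $\delta-m(\delta)^{-1/j}$ as long as this more than doubles $m$. The total decrement is at most half of the initial value, so the process stops. We obtain $\delta_j\to0$ such that
\[
\eta_j:=m(\delta_j)^{-1/j}\le\delta_j/2,\qquad m(\delta_j-\eta_j)\le2m(\delta_j).
\]
Let $b^j$ realize $m(\delta_j)$, and put $\ell_j=\log m(\delta_j)$, $\lm=1$. For every multi-index $k$, Cauchy's inequalities give $|\pa^kW|\le C_k\exp((C+|k|/j)\ell_j)$ on $\{d\ge\delta_j-\eta_j/2\}$.

II. Case $(a)$, $\beta<\infty$. Then $W$ is a polynomial in $z$, and $s$ has positive degree by \eqref{eq:nonzero}. Take $b^j=(t,z_*+j)$, with a fixed $t$ at which the leading coefficient is not zero. Put $\ell_j=\log j$, $\lm=1$, $\delta_j=d(b^j)$ and $\eta_j=\delta_j/2$.

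III. Case $(b)$, $8/3<\beta<\infty$. Let $\delta_j$ realize the upper limit and let $b^j$ realize $m(\delta_j)$. Put $\ell_j=\log(1/\delta_j)$, $\lm=e$ and $\eta_j=\delta_j/2$. Then $|\pa^kw|\le C_k\exp((\beta-2+|k|+o(1))\ell_j)$ on $\{d\ge\delta_j-\eta_j/2\}$, and $W$ satisfies the same bounds.

Let $\mV_j\subset\C^3$ be the ball of center $(b^j,\z_*)$ and radius $\rho_j=e^{-C_0\ell_j}$. If $C_0$ is large, then on $\mV_j$ the modulus of $s_z$ (of $s$, in case II) is at least half of its value at the center.

\emph{Step 2: logarithmic derivatives.} Let $0\ne y\in\mA$. The double of $\mV_j$ is contained in the product of the $\z$-disc and of a convex subset of $\{d\ge\delta_j-\eta_j/2\}$, which is a polydisc in case $(a)$ and a ball concentric with some $B_a$ in case $(b)$. On this product $\log|y|\le C_y\ell_j$, and well inside it there is a fixed point where $y\ne0$. By the sub-mean value property, the mean of $\big|\log|y|\big|$ on the product is at most $C_y'\ell_j$. A subharmonic function $\phi$ on a ball of radius $2\rho$ satisfies $\int_{B_\rho}|\nabla\phi|\le C\rho^{-1}\int_{B_{2\rho}}|\phi|$. Hence the mean of $|\nabla y/y|$ on $\mV_j$ is at most $C_y''e^{C\ell_j}$, with $C$ independent of $y$.

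Since $\mA$ is countable, a diagonal choice gives points $\pi_j\in\mV_j$ and a constant $C_1$ such that, for every nonzero $y\in\mA$ and all large $j$,
\begin{equation}\label{eq:logder}
y(\pi_j)\ne0,\qquad|\nabla y(\pi_j)|\le e^{C_1\ell_j}|y(\pi_j)| .
\end{equation}

\emph{Step 3: a reduced solution.} Fix a free ultrafilter on the integers. Evaluation at the points $\pi_j$ embeds $F$ in the corresponding ultrapower of $\C$. This field is algebraically closed, so the embedding extends to $F(N,M)$. The sequences that are $O(e^{C\ell_j})$ for some $C$ form a valuation ring. Let $\|\cdot\|$ be its valuation.

By Step 1, $\|y\|\le1$ on $\mA$. By \eqref{eq:logder} and Lemma \ref{lem:ext}, the derivations $\pa_t,\pa_z,\pa_\z,D$ are bounded by $1$ on the algebraic closure of $F$. Moreover $\|s\|=\|\ts\|=\|\ts_\z\|=\|\tS\|=1$. Lemma \ref{lem:large}, with both bounds equal to $1$, shows that $\|N\|,\|M\|\le1$.

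The derivations preserve the valuation ring of $F(N,M)$ and its maximal ideal. Reducing modulo this ideal, we obtain a new algebraic solution, for which we keep the same notation. It has $s\ts_\z\tS\ne0$. By Lemma \ref{lem:alg}, the new $N,M$ are algebraic over the new field $F$.

\emph{Step 4: the contradiction.} In this step the bars $|\cdot|$ denote a valuation, except for the modulus of complex numbers in the next formula. The limit along the ultrafilter
\[
|y|_0=\lim|y(\pi_j)|^{1/\ell_j}
\]
is a real valuation on the reduced ring $\mA$. We define
\[
|y|=\sup_k\ \lm^{-k_1-k_2}\,\big|\pa_t^{k_1}\pa_z^{k_2}\pa_\z^{k_3}y\big|_0 .
\]
This is finite by Step 1. It is the Gauss norm of the Taylor series of $y$, and so it is multiplicative: this is Gauss's lemma for slightly smaller radii, where the supremum is attained, and one passes to the limit. We extend it to the algebraic closure of $F$. By Lemma \ref{lem:ext} and \eqref{eq:nonzero},
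\[
|\pa_\z|\le1,\qquad|\pa_z|,|\pa_t|\le\lm,\qquad|D|\le\Lambda:=\max(\lm,|w|),\qquad|\ts|=|\ts_\z|=|\tS|=1,
\]
and all the derivatives of $\tW$ have valuation at most $1$.

In cases I and II, $\lm=1$ and $1<|s|\le|w|$. In case III, $|s_z|\ge\lm^\beta$ and $|w|\le\lm^{\beta-2}$, whence
\[
|s_z|=\lm|s|=\lm^2|w|,\qquad|w|=\lm^{\beta-2}>\lm^{2/3}.
\]
In all cases $|w|>1$ and $|s|\le\Lambda^2$. Since $2p_{\z\z}=-w\ts_\z-\ts_t-2i\ts$, we have
\[
|w|\le|p|\le\max(\lm|N|,|M|).
\]
Thus $\max(|sN^2|,|M^2|)$ is at least $|w|^2$ in cases I and II, and at least $\min(|w|^3/\lm,|w|^2)$ in case III. These numbers exceed $\Lambda$, so Lemma \ref{lem:large} applies. As $|\tS|=1$, it gives $|s|<\lm^2$ and $|s_z|<\lm|s|$. The first inequality is false in cases I and II, and the second is false in case III.
\end{proof}

Singular points exist. Indeed, fix a small $\eta$. By Lemma \ref{lem:growth}$(a)$, there is a largest $\rho$ such that $W$ continues to the ellipsoid $\{|t-t_*|^2/\eta^2+|z-z_*|^2/\rho^2<1\}$. Continuation fails at some boundary point. There $z\ne z_*$, so $\pa_z$ is not a complex tangent vector.

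\subsection{Boundary values of the profile}

In this subsection, estimates hold after shrinking the neighborhood of the singular point and the $\z$-disc, which happens finitely many times. In particular, derivatives in $\z$ cost nothing.

\begin{lemma}\label{lem:constant}
Let $0\in\pa B$ be a singular point and $J$ a $\z$-disc. Let $f$ be a profile, defined for $b\in B$ near $0$ and $\z\in J$, and continuous up to $\pa B$. If $|w|+|f_z|\lesssim\operatorname{dist}(b,\pa B)^{-\alpha}$, then $f(0,\cdot)$ is constant.
\end{lemma}

\begin{proof}
Suppose not. We can shrink $J$ and choose a parabolic region $\mP\subset B$ so that $R$, $U$ and $r=-1/(4R^2)$ are bounded and bounded away from zero on $\mP\times J$. Let $T=\pa_Tf$, so that $T+UP+wR=0$. Note that $W$ is bounded and that $\g=P/R-r$ is holomorphic.

\emph{Step 1: $w$ and $P$ are bounded.} Assume $|w|+|P|\lesssim|\xi|^{-\beta}$, with $0<\beta<1$ and $\beta\ne\frac12$. Put
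\[
\mE=1+|\xi|^{1/2-\beta},\qquad\beta_1=\max(2\beta,\ \beta+\tfrac12).
\]
Integrating $\pa_TP$ and $\pa_Tw$ in $\xi$, we get $|T|+|\pa_TW|\lesssim\mE$. Therefore
\[
\g=-w/U+O(\mE),\qquad2p=-Uw+O(\mE).
\]
The second equations in \eqref{eq:D} and \eqref{eq:X} give $s=-U\g_z+O(|\xi|^{-\beta_1})$ and $|\g_z|=2|p||\g|^{3/2}+O(|\xi|^{-\beta_1})$. Hence
\begin{equation}\label{eq:s}
|s|=2|Up||\g|^{3/2}+O(|\xi|^{-\beta_1}).
\end{equation}
Where $|w|$ is large compared with $\mE$, the main term is $|U|^{1/2}|w|^{5/2}(1+O(\mE/|w|))$. But $s$ does not depend on $\z$, while $|U|$ does. Comparing two values of $\z$, we find
\[
|w|\lesssim\mE+|\xi|^{-2\beta_1/5}\lesssim|\xi|^{-2\beta_1/5}.
\]
The same bound holds for $P=-(T+wR)/U$, and \eqref{eq:s} gives $|s|\lesssim|\xi|^{-\beta_1}$.

Starting from $\beta=0.7$, we obtain $\beta=0.56$ and then $\beta=0.448$. For the last value, $\mE$ is bounded and $\beta_1=0.948<1$. Integrating $s$, we conclude that $w$ is bounded. So $Y=(P,R,T,W,\pa_TW)$ is bounded.

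\emph{Step 2: continuation.} The vector $Y$ solves the system formed by \eqref{eq:H}, solved for $P_\xi$, and by
\[
R_\xi=P_\z,\qquad T_\xi=\pa_TP,\qquad W_\xi=w,\qquad(\pa_TW)_\xi=\pa_Tw,
\]
where $w=-(T+UP)/R$ and $2p=z\z-Uw-\pa_TW+2iW-\tW_t-2i\tW$. Its coefficients are holomorphic where $RQ\ne0$, once a branch of $\sqrt Q$ is fixed. If $Q$ does not tend to zero along the inner ray, locally uniformly in $\z$, then Lemma \ref{lem:Zerner} continues $W$ across the origin, which is impossible.

So $\g=-rQ\to0$ along the inner ray. On the curves $d\z/d\xi=r-\g$ over this ray, \eqref{eq:X} gives $|d\g/d\xi|\lesssim|\g|$. By Gronwall's lemma and analyticity, $\g=0$ on the slice $t=0$. By \eqref{eq:X} again, $p^2\g^3$ is the square of a holomorphic function. Hence $\g$ vanishes to even order on the slice, and $D\g=0$ there. Now \eqref{eq:D} and \eqref{eq:X} give $r^2=-s/\ts$ and $r_z+rr_\z=0$ at $t=0$. So $\tS=0$ at $t=0$, against \eqref{eq:nonzero}.
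\end{proof}

We now carry functions to the boundary of $G$ along particle trajectories. Fix a singular point, a $\z$-disc on whose closure $U(0,\cdot)\ne0$, and then a small $a_0$. The trajectories of $D$ solve
\[
\frac{dt}{d\xi}=\frac1U,\qquad\frac{d\z}{d\xi}=\frac wU .
\]
Fix a small $\e>0$. For $b\in G$ with $|b|\ll\e$, follow the trajectory from $(b,\z)$ while $\xi$ moves on a segment to $-\e$. By \eqref{eq:inward} it stays in $G$, and by Lemma \ref{lem:growth} the variable $\z$ changes by $O(\e^{1-\alpha})$. We call \emph{labels} the final values $(\hat t,\hat\z)$ of $(t,\z)$. They are bounded holomorphic functions of $(b,\z)$, annihilated by $D$.

Let $g$ be any bounded holomorphic function with $Dg=0$ on such a set. We integrate $Dg_z=-sg_\z=O(d^{-1-\alpha})$ along trajectories, and use $g_t=-\tw g_z-wg_\z$. This gives
\begin{equation}\label{eq:grad}
|g_z|+|g_t|\lesssim d^{-\alpha}.
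\end{equation}
Two points of $\overline G$ near $0$, at distance $\rho$, are joined by a \emph{standard path}: move both by $-C\rho$ in the variable $\xi$, and join the new points by a segment, on which $d\gtrsim\rho$. Integrating \eqref{eq:grad} on these paths shows that $g$ is H\"older continuous of exponent $1-\alpha$ up to $\pa G$.

In particular, the labels extend to $b=0$. Since $\hat\z-\z$ is small, $\pa_\z\hat\z$ is close to $1$. So the labels of the points $(0,\z)$ describe a holomorphic curve
\[
\mC=\{\hat t=\chi(\hat\z)\}\subset\{\xi=-\e\}.
\]

\begin{lemma}\label{lem:degenerate}
Let $\Phi$ be holomorphic near a point of $\mC$, with $d\Phi\ne0$, and let $g=\Phi(\hat t,\hat\z)$. Let $b_j$ be the points of Lemma \ref{lem:many}. Assume that $g(0,\cdot)$ is a constant $y_0$ and that $g(b_j,\cdot)$ is a constant $y_j$ for all large $j$. Then $y_j\ne y_0$ for infinitely many $j$. Moreover, there are constants $a\ne0$ and $c$ such that, along the inner ray,
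\[
g_\z=O(|\xi|),\qquad g_{zz}=O(|\xi|^{-\alpha}),\qquad g_z\to\frac{a}{\tw(0,\cdot)-c}.
\]
\end{lemma}

\begin{proof}
Let $\underline b$ be $0$ or one of the $b_j$, let $y=g(\underline b,\cdot)$, and put $\rho=|b-\underline b|$. Then $d\lesssim\rho$. All the constants below are independent of $j$.

Suppose $|g-y|\lesssim\rho^\theta$, with $0<\theta\le1$ and $\theta\ne\alpha$. Then $|g_\z|\lesssim\rho^\theta$, and the proof of \eqref{eq:grad} gives
\[
|g_z|+|g_t|\lesssim1+\int_0^1(\rho+\tau)^\theta(d+\tau)^{-1-\alpha}\,d\tau\lesssim1+\rho^\theta d^{-\alpha}.
\]
Integrating on a standard path, we get $|g-y|\lesssim\rho+\rho^{\theta+1-\alpha}$. The exponent $\theta$ thus takes the successive values $0.3$, $0.6$, $0.9$, $1$. Hence $g_\z=O(\rho)$, and $g_z$ is bounded in every cone $\{\rho\le Cd\}$.

Trajectories that start in a cone stay in a larger cone. There $Dg_{zz}=-s_zg_\z-2sg_{z\z}=O(\rho^{-1-\alpha})$, so $g_{zz}=O(\rho^{-\alpha})$. The same bound holds for $g_{zt}=-\tw g_{zz}-wg_{z\z}-sg_\z$. It follows that, in cones, $g_z=\Pi_{\underline b}(\z)+O(\rho^{1-\alpha})$ for some holomorphic function $\Pi_{\underline b}$, and
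\begin{equation}\label{eq:Taylor}
g(b,\z)-y=\Pi_{\underline b}(\z)\big((z-\underline z)-\tw(\underline t,\z)(t-\underline t)\big)+O(\rho^{2-\alpha}).
\end{equation}

We claim that $\Pi_0\ne0$. By \eqref{eq:comm}, the Jacobian $g_z\hat\z_\z-g_\z\hat\z_z$ is constant on trajectories. At $\xi=-\e$ it equals $-\Phi_{\hat t}/U$. This is not zero on $\mC$, because $\Phi$ is constant on the graph $\mC$ and $d\Phi\ne0$. Along the inner ray, by \eqref{eq:grad}, the Jacobian tends to $\Pi_0\hat\z_\z$. This proves the claim.

For a large $C$, the point $b=(0,-C|b_j|)$ lies in cones of fixed aperture with vertices $0$ and $b_j$. Hence $\Pi_{b_j}-\Pi_0=O(|b_j|^{1-\alpha})$. Subtracting the two expansions \eqref{eq:Taylor} at this point, we find
\[
\frac{y_j-y_0}{t_j}=\Pi_0(\z)\Big(\frac{z_j-z_0}{t_j}-\tw(0,\z)\Big)+o(1),
\]
where $z_j$ is the $z$-coordinate of $b_j$. By Lemma \ref{lem:many}, $(z_j-z_0)/t_j$ has a limit $c$ along a subsequence. The left-hand side is independent of $\z$, so $\Pi_0\,(\tw(0,\cdot)-c)$ is a constant $a$. It is not zero, because $\tw(0,\cdot)$ is not constant. In particular, $y_j\ne y_0$ for large $j$ in the subsequence.
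\end{proof}

\begin{lemma}\label{lem:ODE}
There is a singular point $(t_0,z_0)\in\pa B$ such that $W$ is bounded and $|w|+|W_t|\lesssim\operatorname{dist}(\cdot,\pa B)^{-\alpha}$ in $B$, $w$ is bounded on the inner ray, and at time $t_0$
\begin{equation}\label{eq:star}
\tw_t+2i\tw+c_1\ts+c_2=a\,\pa_\z^2\Big(\frac1{\tw-c}\Big)
\end{equation}
for some constants $c,c_1,c_2$ and $a\ne0$.
\end{lemma}

\begin{proof}
We first find a singular point near which there is a profile. Start from any singular point, and choose $\e$ so that $\Theta\not\equiv0$ on $\{\xi=-\e\}$. If $\Theta\not\equiv0$ on $\mC$, then some point $(0,\z)$ has its labels in $\{\Theta\ne0\}$. Otherwise, near a suitable point of $\mC$, the zero set of $\Theta$ in $\{\xi=-\e\}$ is exactly $\mC$. By Lemma \ref{lem:degenerate}, the function $g=\hat t-\chi(\hat\z)$ cannot satisfy $g(b_j,\cdot)\equiv0$ for all large $j$. So some point $(b_j,\z)$ has its labels in $\{\Theta\ne0\}$.

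In both cases there is a profile with nonzero differential near those labels. We continue it along the trajectories. The result is a profile $f$ with $df\ne0$, defined for $\z$ in a disc and for $b$ in the ellipsoid near a singular point.

We now take adapted coordinates at this singular point, and construct $G$, $b_j$, $\mC$ anew, with $\e$ so small that $\mC$ lies in the domain of $f$. Let $\Phi$ be the restriction of $f$ to $\{\xi=-\e\}$. Since $Df=0$ and $U\ne0$, we have $d\Phi\ne0$. The function $\Phi(\hat t,\hat\z)$ continues $f$ to the part of $G$ near $0$. By Lemma \ref{lem:growth} and \eqref{eq:grad}, Lemma \ref{lem:constant} applies at $0$ and at $b_j$ for all large $j$. Therefore Lemma \ref{lem:degenerate} applies to $f$.

Along the inner ray we thus have $R,R_\z\to0$, $R^2P_z\to0$, $Q\to1$ and $P\to P_0=a/(\tw-c)$. By \eqref{eq:H}, $p\to\pm4\,\pa_\z P_0$. Since $2p_\z=z-w\ts-\tw_t-2i\tw$, the function $w$ has a finite limit, and we obtain \eqref{eq:star} with a new constant $a\neq0$. The estimates hold in the ball $B_0\subset G$ by Lemma \ref{lem:growth}.
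\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:local}.}]
Lemma \ref{lem:ODE} applies to every smaller polydisc. So \eqref{eq:star} holds, with constants depending on time, for a dense set of times. Multiply it by $(\tw-c)^3$ and expand in powers of $\z-\z_*$. Adding the equation $aa^*=1$, we get a system of polynomial equations in $a,a^*,c,c_1,c_2$, with coefficients holomorphic in $t$.

If this system had no solution algebraic over the field of meromorphic functions of $t$, then by the Nullstellensatz it would be solvable only for a discrete set of times. Hence, on a smaller polydisc, \eqref{eq:star} holds identically, with coefficients holomorphic in $t$, and with $a$ and $\tw-c$ free of zeros.

We now exchange the roles of $(z,W)$ and $(\z,\tW)$. After one integration, we may therefore assume that
\begin{equation}\label{eq:PDE}
a\,\phi_z=W_t+2iW+c_1w+c_2z+c_3,\qquad \phi:=\frac1{w-c},
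\end{equation}
with coefficients holomorphic on the time disc. This identity persists under continuation. We apply Lemma \ref{lem:ODE} once more, and work at the singular point that it provides.

By \eqref{eq:PDE}, $\phi_z$ is holomorphic and $O(|\xi|^{-\alpha})$ on a parabolic region $\mP$. So $\phi=\phi_0(t)+y$, where $\phi_0$ is meromorphic near $t=0$, and $y=\int_{-\e}^\xi\phi_z\,d\xi$ is bounded and has a limit $y_0$ along the inner ray. Thus
\[
W_\xi=w=c(t)+\frac1{\phi_0(t)+y}.
\]
The right-hand side is a holomorphic function of $(t,y)$ near $(0,y_0)$. This is clear if $\phi_0$ has a pole at $0$. Otherwise $\phi_0(0)+y_0\ne0$, because $w$ is bounded on the inner ray. Since $W_t=\pa_TW-c_0w$, this equation and \eqref{eq:PDE} form a system for $(W,y)$ to which Lemma \ref{lem:Zerner} applies. Hence $W$ continues across a singular point, a contradiction.
\end{proof}

\section{Fractional linear flows and global rigidity}\label{sec:global}

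We return to the real solution of Section \ref{sec:complex}, in the rotating frame. We apply Theorem \ref{thm:local} to its Taylor series at any point of a graphical part of the boundary. Since $\tS=\overline\mS$, we get $\mS=0$ at that point. Where $s\ne0$, this means $(s^{-1/2})_{zz}=0$. The field $v(t,\cdot)$ is real analytic in the connected set $\Om_t$. Hence, for every $t$, throughout $\Om_t$, either $w$ is affine in $z$, or
\begin{equation}\label{eq:vortex}
w=\frac{a}{z-z_0}+c,\qquad a\ne0 .
\end{equation}
The second alternative holds on an open set of times. There $z_0=z+2s/s_z$, $a$ and $c$ are smooth functions of $t$.

\begin{lemma}\label{lem:affine}
There is no interval of time on which $w$ is affine and $s\ne0$.
\end{lemma}

\begin{proof}
On such an interval, the particles move from a reference time $t_0$ by maps $x'\mapsto A(t)x'+b(t)$ with $\det A=1$. The matrix $\nabla v$ is symmetric and nonzero, so $A^TA$ is constant on no subinterval. The pressure is a quadratic polynomial in $x'$, with coefficients continuous in $t$. We apply Lemma \ref{lem:roots} to these coefficients and to the entries of $A$ and $b$.

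By the theorems of Sard and Fubini, we can choose a unit vector $e\in\R^2$ with two properties. First, $\psi=|A^{-T}e|^2$ is a nonconstant element of $\mB$. Second, for infinitely many $\tau>0$, the direction of $(-\tau e,1)$ is a regular value of the Gauss map on the graphical part of $\pa\Om_{t_0}$.

For such a $\tau$, consider a particle where $\Om_{t_0}$ touches its supporting plane with that outer normal. The second fundamental form is positive definite there, and this is preserved by affine maps. So $p=H>0$ along the trajectory of the particle. Along it, $Q=1+\tau^2\psi$, and both $y_1=pQ$ and $y_2=pQ^{3/2}$ belong to $\mB$, the latter by \eqref{eq:H}. Thus $(1+\tau^2\psi)y_1^2=y_2^2$ for infinitely many $\tau$, against Lemma \ref{lem:roots}.
\end{proof}

\begin{lemma}\label{lem:circular}
If \eqref{eq:vortex} holds on an interval, then $\Re a=0$ and $\dot z_0=\bar c$ on that interval.
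\end{lemma}

\begin{proof}
We work with the Taylor series at a point of a graphical part, at an arbitrary time $t_0$ of the interval. Let
\[
\Bbbk=\C((t-t_0)),\qquad Z=z-z_0,\qquad\tZ=\z-\bar z_0,\qquad V=\bar c-\dot z_0 .
\]
The square roots of $-s/\ts$ are $r_0=k\tZ/Z$, where $k^2=-a/\bar a$. If $k=1$, then $\bar a=-a$, and the identities $DZ=\bar a/\tZ+V$, $D\tZ=a/Z+\bar V$ give
\begin{equation}\label{eq:kappa}
\kappa:=2\ts r_0^2-Dr_0=\frac{V\tZ-\bar VZ}{Z^2}.
\end{equation}
We prove that $k=1$ for one of the roots, and that $V=0$.

\emph{Case 1: $N,M$ are algebraic over $F$.} The field $F$ is contained in the purely transcendental extension $\Bbbk(Z,\tZ,\log Z,\log\tZ)$ of $\Bbbk$. On it we use the valuation $|y|=e^{\deg_Zy}$, and we extend it to the algebraic closure. By Lemma \ref{lem:ext}, $|\pa_z|\le\lm:=1/e$, while $|\pa_\z|$ and $|D|$ are at most $\Lambda:=1$. Moreover $|s|=\lm^2$. The term $z\z$ in \eqref{eq:p} gives $|p|\ge|p_\z|=e$. So $\max(\lm|N|,|M|)\ge e$, and Lemma \ref{lem:large} applies. The first inequality in \eqref{eq:approx} reads $|k-1|<1$, whence $k=1$. The second reads $|\kappa/r_0|<1$, whence $\bar V=0$.

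\emph{Case 2: they are not.} By Lemma \ref{lem:alg}, \eqref{eq:Burgers} holds, which means $k=1$. We continue with the notation of the proof of that lemma, and suppose $V\ne0$. By \eqref{eq:D} and \eqref{eq:kappa}, $D(r-r_0)=\kappa+O(h)$ is a unit of $\mO$. Since $D\mO\subset\mO$, the element $r-r_0$ has order one, and we can take $h=r-r_0$. Then $D\g=-2\ts r_0h+O(h^2)$, so
\[
\g=gh^2+O(h^3),\qquad g=-\ts r_0/\kappa .
\]
The function $g$ is rational and homogeneous of degree $-1$ in $(Z,\tZ)$. In particular $1+4r_0g\ne0$, and \eqref{eq:h} shows that $h_\z\in\mO$ and $Xh=O(h)$. Let $n$ be the constant term of $h_\z$, and let $X_0=\pa_z+r_0\pa_\z=Z^{-1}(Z\pa_z+\tZ\pa_\z)$. The first equation in \eqref{eq:X} gives
\[
Xh=-h\,(1/Z+4r_0gn)+O(h^2).
\]
Since $X_0g=-g/Z$, the terms of order $h^2$ in the second equation give
\[
(1+4r_0g)\,n=-\frac5{2Z}.
\]
So $n$ is a nonzero rational function of $Z,\tZ$ over $\Bbbk$. Finally, the identity $\pa_\z(Xh)=Xh_\z+(r-\g)_\z h_\z$, reduced modulo $h$, gives
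\[
X_0n=-n\Big(\frac2Z+(1+4r_0g)n\Big)=\frac n{2Z}.
\]
Thus $n$ is homogeneous of degree $1/2$, which is impossible for a rational function.
\end{proof}

\begin{lemma}\label{lem:ring}
If \eqref{eq:vortex} holds on an interval, then the solution is of type $(ii)$ on that interval.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:circular}, $a=-i\Gamma(t)$ with $\Gamma$ real and nonzero. Let $(\rho,\theta)$ be polar coordinates centered at $z_0(t)$. The particles keep $\rho$ constant, and from a reference time $t_0$ they turn by the angle $\Psi(t)/\rho^2$, where $\Psi=\int_{t_0}^t\Gamma$ is strictly monotone. By \eqref{eq:p}, locally,
\begin{equation}\label{eq:pvortex}
p=\frac{\rho^2}2+2\Gamma\log\rho-\frac{\Gamma^2}{2\rho^2}-\dot\Gamma\theta+l(t,x'),
\end{equation}
where $l$ is affine in $x'$.

We claim that $f_\theta=0$ on every graphical part. Otherwise, since $p\ne0$ on a dense set, we have $pf_\theta\ne0$ near some point, at some time $t_0$. Along the trajectory of the particle that starts at $(\rho,\theta)$,
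\[
Q=1+\frac{f_\theta^2}{\rho^2}+\Big(f_\rho+\frac{2\Psi f_\theta}{\rho^3}\Big)^2,
\]
where the derivatives of $f$ are taken at $(t_0,\rho,\theta)$. This is a quadratic polynomial in $\Psi$, with distinct roots
\begin{equation}\label{eq:zeros}
\frac{\rho^3}2\Big(-\frac{f_\rho}{f_\theta}\pm i\sqrt{\frac1{f_\theta^2}+\frac1{\rho^2}}\ \Big).
\end{equation}
By \eqref{eq:H}, written in polar coordinates, $pQ^{3/2}$ is also a polynomial in $\Psi$.

Fix $\rho$, and apply Lemma \ref{lem:roots} to $\Psi,\Gamma,\dot\Gamma,\cos(\Psi/\rho^2),\sin(\Psi/\rho^2)$ and to the coefficients of $l$ in the coordinates centered at $z_0(t)$. With $y_1=pQ$ and $y_2=pQ^{3/2}$, it shows that the roots \eqref{eq:zeros} take finitely many values as $\theta$ varies. By continuity they are independent of $\theta$, and so are $f_\theta$ and $f_\rho$. In particular, $f_\theta$ is a constant.

The mean curvature is then independent of $\theta$ at all nearby times. By \eqref{eq:pvortex}, $\dot\Gamma=0$ and $l=l(t)$. We can now apply Lemma \ref{lem:roots} to $\Psi$ and $l$ alone, for all $\rho$ at once. It shows that the roots \eqref{eq:zeros} are also independent of $\rho$. This is false for their imaginary parts, and the claim follows.

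Since $u$ is bounded, $\overline{\Om_t}$ does not meet the vertical line over $z_0(t)$. So $p$ extends analytically across $\pa\Om_t$, and $\pa\Om_t$ is real analytic by elliptic regularity. Each of its components contains a graphical part. By the claim and analyticity, $\Om_t$ is invariant under the rotations around that line. The line then contains the barycenter, so $z_0=0$ and $c=0$. The normal velocity of the boundary vanishes, and \eqref{eq:pvortex} gives $\dot\Gamma=0$ and $l=l(t)$. Since the surface does not move, $l$ is constant. This is case $(ii)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}.}]
Let $I_1\subset I$ be the open set of times at which $s(t,\cdot)\not\equiv0$. If $I_1$ is empty, then $v$ is constant in space. It is zero because the barycenter is at rest. So the drop is at rest in the rotating frame, and \eqref{eq:rot} gives $p=|x'|^2/2+c$. This is case $(i)$.

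Suppose that $I_1$ is not empty. By Lemma \ref{lem:affine}, \eqref{eq:vortex} holds on a dense open subset of $I_1$. By Lemma \ref{lem:ring}, on this subset $\pa_tu=0$ and $V_t=0$ in the fixed frame. By continuity the same holds on $I_1$. Hence, on each component of $I_1$, the solution is independent of time and of type $(ii)$. An endpoint of such a component lying in $I$ would, again by continuity, belong to $I_1$. Therefore $I_1=I$, and case $(ii)$ holds on $I$.

Undoing the rescaling gives the formulas in the statement. The converse follows by substitution in \eqref{eq:system}, \eqref{eq:curl}.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{ADH} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Stud. 195, Princeton University Press, 2017.

\bibitem{BLL1} P. Baldi, D. A. La Manna, G. La Scala, \emph{A rigidity result for the 3D capillary liquid drop with constant vorticity}, arXiv:2607.00450 (2026).

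\bibitem{BLL2} P. Baldi, D. A. La Manna, G. La Scala, \emph{Rigidity for capillary liquid drops of nearly circular section with constant vorticity}, arXiv:2607.17844 (2026).

\bibitem{BS} R. A. Brown, L. E. Scriven, \emph{The shape and stability of rotating liquid drops}, Proc. R. Soc. Lond. A 371 (1980), 331--357.

\bibitem{Ch} S. Chandrasekhar, \emph{The stability of a rotating liquid drop}, Proc. R. Soc. Lond. A 286 (1965), 1--26.

\bibitem{CFWW} R. M. Chen, L. Fan, S. Walsh, M. H. Wheeler, \emph{Rigidity of three-dimensional internal waves with constant vorticity}, arXiv:2208.06477 (2022).

\bibitem{CK} A. Constantin, E. Kartashova, \emph{Effect of non-zero constant vorticity on the nonlinear resonances of capillary water waves}, EPL 86 (2009), 29001.

\bibitem{CS} D. Coutand, S. Shkoller, \emph{Well-posedness of the free-surface incompressible Euler equations with or without surface tension}, J. Amer. Math. Soc. 20 (2007), 829--930.

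\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Gu} R. Gulliver, \emph{Tori of prescribed mean curvature and the rotating drop}, Ast\'erisque 118 (1984), 167--179.

\bibitem{HM} R. Hynd, J. McCuan, \emph{On toroidal rotating drops}, Pacific J. Math. 224 (2006), no. 2.

\bibitem{LaS} G. La Scala, \emph{2D capillary liquid drops with constant vorticity: rotating waves existence and a conditional energetic stability result for rotating circles}, arXiv:2603.05458 (2026).

\bibitem{Lo} R. L\'opez, \emph{Stationary rotating surfaces in Euclidean space}, Calc. Var. Partial Differential Equations 39 (2010), 333--359.

\bibitem{Ma} C. I. Martin, \emph{Non-existence of time-dependent three-dimensional gravity water flows with constant non-zero vorticity}, Phys. Fluids 30 (2018), 107102.

\bibitem{PPR} D. Pavlov, G. Pogudin, Yu. P. Razmyslov, \emph{From algebra to analysis: new proofs of theorems by Ritt and Seidenberg}, Proc. Amer. Math. Soc. 150 (2022); arXiv:2107.03012.

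\bibitem{Se} A. Seidenberg, \emph{Abstract differential algebra and the analytic case}, Proc. Amer. Math. Soc. 9 (1958), 159--164.

\bibitem{UY} M. Umehara, K. Yamada, \emph{Hypersurfaces with light-like points in a Lorentzian manifold}, J. Geom. Anal. 29 (2019), 3405--3437.

\bibitem{Wa} E. Wahl\'en, \emph{Non-existence of three-dimensional travelling water waves with constant non-zero vorticity}, J. Fluid Mech. 746 (2014), R2.

\bibitem{Ze} M. Zerner, \emph{Domaines d'holomorphie des fonctions v\'erifiant une \'equation aux d\'eriv\'ees partielles}, C. R. Acad. Sci. Paris S\'er. A 272 (1971), 1646--1648.

\end{thebibliography}

\end{document}
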